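\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\emb}{\operatorname{emb}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Threshold Ramsey multiplicity of sparse graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The threshold Ramsey multiplicity $m(H)$ is the least number of monochromatic copies of $H$ in a red/blue coloring of the complete graph on $r(H)$ vertices. Conlon, Fox, Sudakov and Wei proved that $m(H)\ge(ck)^k$ for paths and cycles on $k$ vertices, and Huang, Lu, Yang and Chen determined $m(C_k)$ for large odd $k$. We prove general theorems containing both results. Let $H$ be a large connected graph with $k$ vertices and bounded maximum degree. We show that $m(H)\ge(ck)^k$ if $H$ has at most $(1+\eps)k$ edges, or if $H$ is bipartite and has small separators. This covers trees, grids and bipartite planar graphs. If $H$ is non-bipartite and has at most $(1+\eps)k$ edges, then for $r(H)\le n\le Ck$ the Tur\'an coloring of $K_n$ minimizes the number of monochromatic copies of $H$ if and only if $H$ has a color-critical edge. In that case $m(H)=k!/|\Aut(H)|$, and we describe all extremal colorings. We also determine $m(H)$ exactly for a family of unbalanced trees.
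\end{abstract}

\section{Introduction}

In this paper a \emph{coloring} assigns red or blue to each edge of a complete graph. Let $M(H,n)$ denote the least number of monochromatic copies of a graph $H$ in a coloring of $K_n$. The \emph{Ramsey number} $r(H)$ is the first $n$ for which $M(H,n)>0$, and the \emph{threshold Ramsey multiplicity} is $m(H)=M(H,r(H))$.

Harary and Prins~\cite{HP} computed $m(H)$ for stars and asked for its value on paths and cycles. After lower bounds for odd cycles by Rosta and Sur\'anyi~\cite{RS} and by K\'arolyi and Rosta~\cite{KR}, the order of growth was found by Conlon, Fox, Sudakov and Wei.

\begin{theorem}[Conlon, Fox, Sudakov and Wei \cite{CFSW1,CFSW2}]\label{thm:cfsw}
There is $c>0$ such that $m(H)\ge(ck)^k$ whenever $H$ is a path or a cycle on $k$ vertices.
\end{theorem}

They also conjectured exact values. Huang, Yang and Chen~\cite{HYC} disproved these conjectures for paths and even cycles, while the conjecture for odd cycles turned out to be true.

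\begin{theorem}[Huang, Lu, Yang and Chen \cite{HLYC}]\label{thm:hlyc}
Fix $\ell\ge0$ and let $k$ be odd and large. Then $M(C_k,2k-1+\ell)$ is attained by two red cliques, as equal as possible, joined in blue. In particular $m(C_k)=(k-1)!/2$.
\end{theorem}

These results concern particular graphs whose Ramsey numbers were already known. It is remarked in~\cite{CFSW2} that knowing $r(H)$ seems to be a prerequisite for any substantial statement about $m(H)$. We show that Theorems~\ref{thm:cfsw} and~\ref{thm:hlyc} are instances of general theorems about sparse graphs. Our proofs need no earlier evaluation of a Ramsey number.

Let $H$ be connected, with $k$ vertices and chromatic number $s+1\ge3$. Write $\sigma(H)$ for the least size of a color class in a proper $(s+1)$-coloring of $H$. An edge is \emph{critical} if deleting it lowers the chromatic number. If $H$ has such an edge, then $\sigma(H)=1$. The \emph{Tur\'an coloring} of $K_n$ consists of $s$ red cliques, whose orders $n_1,\dots,n_s$ differ by at most one, joined in blue. It contains $T(n)/|\Aut(H)|$ monochromatic copies of $H$, where
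\[
T(n)=\sum_{i=1}^s(n_i)_k,\qquad (a)_b=a(a-1)\cdots(a-b+1).
\]

\begin{theorem}\label{thm:main}
For all $\Delta\ge2$, $C\ge\Delta+1$ and $\gamma>0$ there are $\eps>0$ and $k_0$ with the following property. Let $H$ be a connected graph with $k\ge k_0$ vertices, at most $(1+\eps)k$ edges, maximum degree at most $\Delta$ and chromatic number $s+1\ge3$.
\begin{enumerate}
\item[(a)] $r(H)=s(k-1)+\sigma(H)$.
\item[(b)] If $r(H)\le n\le Ck$, then $e^{-\gamma k}\,T(n)\le|\Aut(H)|\,M(H,n)\le T(n)$.
\item[(c)] For each such $n$, the upper bound is attained if and only if $H$ has a critical edge. In that case
\[
m(H)=\frac{k!}{|\Aut(H)|},
\]
and a coloring of $K_n$ is extremal exactly when it splits into $s$ cliques of one color, with orders differing by at most one, such that every monochromatic copy of $H$ lies inside one of them.
\end{enumerate}
\end{theorem}

Taking $H=C_k$ gives Theorem~\ref{thm:hlyc}, with $\ell$ allowed to be linear in $k$. Part (c) also applies to all non-bipartite unicyclic graphs of bounded degree, and to cliques with large trees of bounded degree attached. Some bound on the number of edges is necessary: if $e(H)\ge2k$, a random coloring of $K_{2k-1}$ has fewer than $k!/|\Aut(H)|$ monochromatic copies on average. At the opposite end of the range, with $H$ fixed and $n\to\infty$, Fox and Wigderson~\cite{FW} proved that the Tur\'an coloring is optimal for color-critical graphs of chromatic number at least four with many pendant edges added. The observation that a critical edge is necessary also appears in their paper.

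For bipartite graphs we can allow many more edges. A $k$-vertex graph is \emph{$\eps$-separable} if deleting at most $\eps k$ vertices leaves components of order at most $\eps k$. We write $t_1\ge t_2$ for the class sizes of a connected bipartite graph.

\begin{theorem}\label{thm:bip}
For every $\Delta$ there are $\eps,c>0$ such that every connected bipartite $\eps$-separable graph $H$ with $k$ vertices and maximum degree at most $\Delta$ satisfies $m(H)\ge(ck)^k$. Moreover, if $t_1\le3t_2/2$, then $r(H)=t_1+2t_2-1$.
\end{theorem}

The bound is best possible apart from the value of $c$, because $r(H)=O_\Delta(k)$ by the theorem of Chv\'atal, R\"odl, Szemer\'edi and Trotter~\cite{CRST}. Ramsey numbers of such graphs were found asymptotically by Haxell, {\L}uczak and Tingley~\cite{HLT} for trees and by Mota, S\'ark\"ozy, Schacht and Taraz~\cite{MSST} for small bandwidth. Montgomery, Pavez-Sign\'e and Yan~\cite{MPY} found them exactly for trees. Large grids, and large graphs excluding a fixed minor~\cite{AST}, are $\eps$-separable. Hence Theorems~\ref{thm:main} and~\ref{thm:bip} give the following extension of Theorem~\ref{thm:cfsw}.

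\begin{corollary}\label{cor:main}
For every $\Delta$ there are $\eps,c>0$ such that $m(H)\ge(ck)^k$ for every connected graph $H$ with $k$ vertices and maximum degree at most $\Delta$ that either has at most $(1+\eps)k$ edges or is bipartite and planar.
\end{corollary}

We do not determine $m(H)$ exactly for all bipartite graphs, and the constructions in~\cite{HYC} suggest that there is no simple formula. We do obtain one for a family of trees that includes all sufficiently unbalanced large caterpillars of bounded degree.

\begin{theorem}\label{thm:tree}
There is an absolute constant $C_0$ such that the following holds for every $\Delta$ and all sufficiently large $k$. Let $H$ be a $k$-vertex tree with maximum degree at most $\Delta$ and $t_1\ge C_0t_2$. Suppose that deleting some edge of $H$ leaves two components of order at least $k/4$. Then
\[
m(H)=\frac{t_1!\,(t_1-1)_{t_2}}{|\Aut(H)|}.
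\]
\end{theorem}

We close the introduction by outlining the proofs. As in~\cite{CFSW1,CFSW2,HLYC}, we distinguish colorings that are close to an extremal construction from those that are not.

Close to the Tur\'an coloring, each irregular vertex behaves like a random member of several cliques, with total weight greater than one. Convexity then gives the exact bound. In one of the bipartite cases we apply the definition of $r(H)$ to an auxiliary coloring. This produces a separator of $H$ of exactly the size needed to count copies in the original coloring.

Far from the Tur\'an coloring, we use the entropy functional of~\cite{HLYC}. The Euler tours used there are specific to cycles. We replace them by a random walk indexed by $H$, an idea used for spanning trees by Joos and Schrodt~\cite{JS}. For bipartite graphs, linear programming duality gives a short stability argument. Its two extremal types are those found for trees in~\cite{MPY}.

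\section{Embedding estimates}

From now on $H$ is connected, with $k$ vertices and maximum degree at most $\Delta$, and all host graphs have at most $Ck$ vertices. Constants in $O(\cdot)$ depend only on $C$ and $\Delta$. We write $a\ll b$ to mean that $a$ is sufficiently small in terms of $b$. For a coloring $G$, let $\emb(H,G)$ be the number of monochromatic labeled embeddings of $H$. This is $|\Aut(H)|$ times the number of monochromatic copies.

Since $H$ is connected, $|\Aut(H)|\le k\Delta^k$, and every independent set of $H$ has at most $(1-\frac1{2\Delta})k$ vertices. In particular $t_2\ge k/(2\Delta)$ when $H$ is bipartite.

For $0\le u\le x\le C$ put $\Lambda(x,u)=\int_0^u\log(x-v)\,dv$. This function is uniformly continuous, and Stirling's formula gives
\begin{equation}\label{eq:stirling}
(a)_b=k^b\exp\bigl(k\Lambda(a/k,b/k)+o(k)\bigr)\qquad(0\le b\le a\le Ck).
\end{equation}
The integrand is strictly decreasing. By compactness there is therefore $g_0=g_0(C,\Delta)>0$ such that
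\begin{equation}\label{eq:super}
\sum_{i=1}^s\Lambda(x,u_i)\ge\Lambda(x,1)+2g_0
\end{equation}
whenever $1\le x\le C$, $s\le\Delta$, $0\le u_i\le1-\frac1{2\Delta}$ and $\sum_i u_i=1$.

The first lemma counts embeddings into almost complete structures, including spanning ones. Its proof is a switching argument in the style of Sauer and Spencer~\cite{SS}.

\begin{lemma}\label{lem:switch}
Let $1/k\ll\lambda\ll\alpha,\gamma,\zeta,1/C,1/\Delta$. Let $V(H)=F\cup H_1\cup\dots\cup H_p$ be a partition with $|F|\le\lambda k$. Let $U_1,\dots,U_p$ be disjoint vertex sets in a graph, with $|U_i|\ge\max\{\alpha k,|H_i|\}$. Suppose that whenever $H$ has an edge between $H_i$ and $H_j$ (possibly $i=j$), each vertex of $U_i$ has at most $\lambda k$ non-neighbors in $U_j$. Let $\varphi$ embed $H[F]$ outside $\bigcup U_i$, and assume one of the following.
\begin{enumerate}
\item[(i)] If $u\in F$ has a neighbor in $H_j$, then $\varphi(u)$ has at most $\lambda k$ non-neighbors in $U_j$.
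\item[(ii)] Every vertex outside $F$ has at most one neighbor in $F$. If $u\in F$ has a neighbor in $H_j$, then $\varphi(u)$ has at least $\zeta k$ neighbors in $U_j$.
\end{enumerate}
Then $\varphi$ extends to at least $e^{-\gamma k}\prod_i(|U_i|)_{|H_i|}$ embeddings of $H$ that send each $H_i$ into $U_i$.
\end{lemma}

\begin{proof}
Assume (i); here $\zeta$ plays no role. By adding isolated vertices to $H$, we may suppose that $|H_i|=|U_i|$. List the edges of $H$ that are not inside $F$. Let $\Omega_j$ be the set of extensions of $\varphi$ by bijections $H_i\to U_i$ that map the first $j$ listed edges to edges.

Let $uv$ be the next edge, with $v\in H_i$, and let $\phi\in\Omega_j\setminus\Omega_{j+1}$. Exchanging the images of $v$ and $w\in H_i$ gives an element of $\Omega_{j+1}$ unless one of the following holds:
\begin{itemize}
\item $w$ equals $v$, or is adjacent to $v$ or to a vertex of $F$;
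\item $\phi(w)$ is not adjacent to the image of some neighbor of $v$;
\item $\phi(v)$ is not adjacent to the image of some neighbor of $w$ outside $F$.
\end{itemize}
These exclude at most $\Delta+1+(p+2)\Delta\lambda k\le\alpha k/2$ vertices $w$, since $p\le C/\alpha$. Conversely, a given $\phi'\in\Omega_{j+1}$ arises in at most $\lambda k$ ways, because $\phi'(w)$ must be a non-neighbor of $\phi'(u)$ in $U_i$. Thus $|\Omega_j|\le(1+2\lambda/\alpha)|\Omega_{j+1}|$. There are at most $\Delta k$ edges, so the bound follows.

Under (ii), first embed the at most $\Delta\lambda k$ neighbors of $F$ outside $F$, one at a time. Each has at least $\zeta k-2\Delta\lambda k\ge\zeta k/2$ choices. Add them to $F$ and apply case (i) with $(\Delta+1)\lambda$, $\alpha/2$ and $\gamma/2$. The additional loss is a factor of at least $(\zeta/2C)^{\Delta\lambda k}\ge e^{-\gamma k/2}$.
\end{proof}

We shall often use that, for $|F|\le\lambda k$ and $\lambda\ll\gamma,1/C$,
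\begin{equation}\label{eq:perm}
|F|!\ge e^{-\gamma k}(Ck)^{|F|}.
\end{equation}

\begin{lemma}\label{lem:weak}
In the setting of Lemma~\ref{lem:switch}, let $F=\emptyset$ and $|H_1|\ge\alpha k$. Let $X$ be a set of at most $\lambda k$ vertices outside $\bigcup U_i$. Suppose that each has at least $\zeta k$ neighbors in $U_j$ whenever $H$ has an edge between $H_1$ and $H_j$. Replace the assumption $|U_1|\ge|H_1|$ by $|U_1|+|X|\ge|H_1|$. Then $H$ has at least
\[
e^{-\gamma k}\,(|U_1|+|X|)_{|H_1|}\prod_{i>1}(|U_i|)_{|H_i|}
\]
embeddings.
\end{lemma}

\begin{proof}
Greedily choose $|X|$ vertices of $H_1$ at pairwise distance at least three. Apply Lemma~\ref{lem:switch}(ii) to each bijection from this set to $X$, and use \eqref{eq:perm}, both with $\gamma/2$.
\end{proof}

For exact results we need an estimate that loses only a constant factor for each irregular vertex. Write $x_+=\max\{x,0\}$.

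\begin{lemma}\label{lem:expose}
Let $1/k\ll\lambda\ll\nu,1/\Delta$, and let $V(H)=H_1\cup H_2$ with $|H_1|\ge k/2$. Let $U_1,U_2,Y$ be disjoint vertex sets in a graph, with $|Y|\le\lambda k$. Suppose that either
\begin{itemize}
\item $H_2=\emptyset$ and $U:=U_1$ is a clique, or
\item $H_1,H_2$ are independent and $U:=U_2$ is completely joined to $U_1$.
\end{itemize}
Assume $|U|\ge k/2$, and let $p_y$ be the proportion of $U$ adjacent to $y$. Among the injections that send $H_1$ into $U_1\cup Y$ and $H_2$ into $U_2$, and whose image contains $Y$, the proportion of embeddings is at least $\prod_{y\in Y}(p_y^\Delta-\nu)_+$.
\end{lemma}

\begin{proof}
Choose such an injection uniformly at random, and reveal the preimages of the vertices of $Y$ one by one. With conditional probability $1-O(\lambda)$, each is at distance at least three from the earlier ones. If this always happens, the neighbors of these preimages are distinct and are mapped into $U$. Reveal their images one by one. Each is adjacent to the relevant $y$ with conditional probability at least $p_y-O(\lambda)$. All other edges of $H$ are mapped to edges automatically.
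\end{proof}

\section{Colorings close to the extremal constructions}

\subsection{Near-Tur\'an colorings}

\begin{definition}
A coloring of $K_n$ is \emph{$\eta$-near-Tur\'an} if, possibly after exchanging the colors, there are disjoint sets $V_1,\dots,V_s$ of size at least $n/s-\eta k$ with the following property. Each vertex of $V_i$ has at most $\eta k$ blue neighbors in $V_i$, and at most $\eta k$ red neighbors in each other $V_j$.
\end{definition}

\begin{prop}\label{prop:turan}
Let $1/k\ll\eta\ll\gamma,1/C,1/\Delta$. Let $H$ have chromatic number $s+1\ge3$, and let $G$ be an $\eta$-near-Tur\'an coloring of $K_n$ with $s(k-1)+\sigma(H)\le n\le Ck$. Then $\emb(H,G)\ge e^{-\gamma k}T(n)$. If $H$ has a critical edge, then $\emb(H,G)\ge T(n)$, with equality exactly for the colorings described in Theorem~\ref{thm:main}(c).
\end{prop}

\begin{proof}
Choose $\eta\ll\zeta\ll\xi\ll\gamma,g_0$. Let $V_0$ be the set of the at most $s\eta k$ vertices outside $\bigcup V_i$, and put $x=\max\{1,n/(sk)\}$. We may assume that $\emb(H,G)\le T(n)$. We claim that none of the following occurs.
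\begin{enumerate}
\item[(1)] There are $\sigma(H)$ vertices, each with fewer than $\xi k$ red neighbors in every $V_i$.
\item[(2)] $H$ has a critical edge, and some vertex has at least $\zeta k$ blue neighbors in every $V_i$.
\item[(3)] $H$ has a critical edge, and for some $i$ both ends of some blue edge have fewer than $\xi k$ red neighbors in every $V_j$ with $j\ne i$.
\end{enumerate}
In each case we map a set $F\subseteq V(H)$ to the given vertices. In (1), $F$ is a smallest color class; the given vertices lie in $V_0$, so $|F|\le s\eta k$. In (2), $F$ is one end of a critical edge. In (3), $F$ consists of both ends of a critical edge $uv$.

In every case $H-F$ has a proper coloring with classes $H_1,\dots,H_s$. In (3) we take it from an $s$-coloring of $H-uv$. There $u$ and $v$ have the same color, and we name that color $i$. Let $U_j$ be $V_j$ with the image of $F$ removed.

Apply Lemma~\ref{lem:switch} to the blue graph, using (i) with $\lambda=\xi$ in cases (1) and (3), and (ii) with $\lambda=\eta$ in case (2). In case (1), sum over all bijections on $F$ and use \eqref{eq:perm}. By \eqref{eq:stirling} and \eqref{eq:super},
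\[
\emb(H,G)\ge e^{-g_0k}k^{|F|}\prod_j(|U_j|)_{|H_j|}\ge k^ke^{k(\Lambda(x,1)+g_0/2)}>T(n).
\]
This proves the claim.

Let $V_i^+$ be the set of vertices with at least $\xi k$ red neighbors in $V_i$, so that $V_i\subseteq V_i^+\subseteq V_i\cup V_0$. Since (1) fails, these sets cover at least $n-\sigma(H)+1>s(k-1)$ vertices. Hence some $V_i^+$ has size $a\ge\max\{k,n/s-\eta k\}$. Lemma~\ref{lem:weak}, with $U_1=V_i$ and $X=V_i^+\setminus V_i$, gives at least $e^{-\gamma k/2}(a)_k\ge e^{-\gamma k}T(n)$ red embeddings.

Now let $H$ have a critical edge. Since (2) fails, every vertex has a \emph{home} $i$ such that it has fewer than $\zeta k$ blue neighbors in $V_i$. The vertices of $V_i$ have home $i$. Let $X\subseteq V_0$ be the set of vertices with at least $\xi k$ red neighbors in some $V_j$ other than their home. Let $W_i\supseteq V_i$ be the set of vertices outside $X$ with home $i$. Since (3) fails, each $W_i$ is a red clique.

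For $y\in X$, let $p_{y,i}$ be the proportion of $W_i$ joined to $y$ in red, and put $\omega_{y,i}=(p_{y,i}^\Delta-\zeta)_+$. At the home of $y$ we have $p_{y,i}\ge1-3\zeta$, and at some other index we have $p_{y,j}\ge\xi/C$. As $\zeta\ll\xi$,
\begin{equation}\label{eq:weight}
\sum_{i=1}^s\omega_{y,i}>1\qquad\text{for every }y\in X.
\end{equation}
Summing Lemma~\ref{lem:expose} over $Y\subseteq X$ shows that the number of red embeddings into $W_i\cup X$ is at least
\[
k!\sum_{Y\subseteq X}\binom{|W_i|}{k-|Y|}\prod_{y\in Y}\omega_{y,i}
=k!\,[z^k]\,(1+z)^{|W_i|}\prod_{y\in X}(1+\omega_{y,i}z)
=\mathbb E\,(|W_i|+B_i)_k .
\]
Here $B_i$ is a sum of independent Bernoulli variables with means $\omega_{y,i}$. Since $|X|<k$, different indices $i$ give different embeddings.

Let $\Phi$ be the piecewise linear interpolation of $a\mapsto(a)_k$ on the nonnegative integers. It is convex, it is strictly increasing on $[k-1,\infty)$, and $s\Phi(n/s)=T(n)$. Two applications of Jensen's inequality give
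\[
\emb(H,G)\ge s\,\Phi\Bigl(\frac1s\Bigl(n-|X|+\sum_{y\in X}\sum_i\omega_{y,i}\Bigr)\Bigr).
\]
By \eqref{eq:weight}, this exceeds $T(n)$ unless $X=\emptyset$.

So the red cliques $W_i$ partition $V(G)$, and $\emb(H,G)\ge\sum_i(|W_i|)_k\ge T(n)$. The largest clique has at least $k$ vertices. If another had at least two vertices fewer, moving one vertex between them would strictly decrease the sum. Equality therefore holds exactly when the cliques are balanced and there are no further monochromatic copies.
\end{proof}

\subsection{Near-split colorings}

Let $H$ be bipartite. Two red cliques joined in blue contain no monochromatic $H$ if their orders are $k-1$ and $t_2-1$, or if both have order $t_1-1$. This gives Burr's bound~\cite{Burr74}
\begin{equation}\label{eq:burr}
r(H)\ge\max\{t_1+2t_2,\,2t_1\}-1.
\end{equation}

\begin{definition}
Disjoint sets $A,B$ covering all but at most $\eta k$ vertices form an \emph{$\eta$-split pair} if, possibly after exchanging the colors, each vertex of $A$ has at most $\eta k$ blue neighbors in $A$, and each vertex of either set has at most $\eta k$ red neighbors in the other. The pair is \emph{full} if also each vertex of $B$ has at most $\eta k$ blue neighbors in $B$.

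A coloring has \emph{type I} if it has an $\eta$-split pair with $|A|\ge(1-\eta)k$. It has \emph{type II} if $t_1>0.65k$ and it has a full $\eta$-split pair with $|A|,|B|\ge t_1-\eta k$.
\end{definition}

Below, $V_0$ denotes the set of vertices outside $A\cup B$.

\begin{prop}\label{prop:split}
Let $1/k\ll\eta\ll1/C,1/\Delta$, and let $G$ be a coloring of $K_n$ with $n\le Ck$. Suppose that $G$ has type I and $n\ge t_1+2t_2-1$, or that $G$ has type II and $n\ge r(H)$. Then $\emb(H,G)\ge(ck)^k$ for some $c=c(\Delta)>0$.
\end{prop}

\begin{proof}
Choose $\eta\ll\xi\ll1/C,1/\Delta$.

Suppose that $G$ has type I. Let $A^+$ be the set of vertices with at least $\xi k$ red neighbors in $A$, so that $A\subseteq A^+\subseteq A\cup V_0$. If $|A^+|\ge k$, Lemma~\ref{lem:weak} gives at least $e^{-k}k!$ red embeddings. Otherwise at least $t_2$ vertices lie outside $A^+$. Map the smaller class of $H$ to these vertices in any way, and embed the larger class greedily into $A$ using blue edges. Each vertex has at least $|A|-\Delta\xi k-t_1\ge k/(4\Delta)$ choices. We obtain at least $t_2!\,(k/4\Delta)^{t_1}$ embeddings.

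Suppose that $G$ has type II. Let $A^+$ be the set of vertices with at least $\xi k$ blue neighbors in $B$, and define $B^+$ symmetrically. Then $A\subseteq A^+\subseteq A\cup V_0$ and $B\subseteq B^+\subseteq B\cup V_0$. If one of $A^+,B^+$ has at least $t_1$ vertices, Lemma~\ref{lem:weak} gives at least $e^{-k}t_1!\,t_2!$ blue embeddings. So assume that both have at most $t_1-1$ vertices. Put
\[
z=n-2(t_1-1),\qquad Z=V(G)\setminus(A^+\cup B^+)\subseteq V_0 .
\]
Then $1\le z\le|Z|\le\eta k$, by \eqref{eq:burr}.

Consider the auxiliary coloring of $K_n$ whose blue graph is the disjoint union of $K_{t_1-1,t_1-1}$ and $K_z$. It has no blue $H$. Since $n\ge r(H)$, it has a red $H$. Hence there is a partition $V(H)=F\cup H_1\cup H_2$ in which $F$ is independent, $|F|\le z$, $|H_2|\le|H_1|\le t_1-1$, and no edge joins $H_1$ to $H_2$.

Return to $G$. Choose $Z_0\subseteq Z$ of size $|F|$, and set $U_1=V(G)\setminus(B^+\cup Z_0)$ and $U_2=B$. Then $|U_1|\ge t_1-1$ and $|U_2|\ge k/2\ge|H_2|$. Every vertex of $U_1\cup Z_0$ has fewer than $2\xi k$ blue neighbors in $U_1$. Every vertex of $U_2\cup Z_0$ has fewer than $\xi k$ blue neighbors in $U_2$. Applying Lemma~\ref{lem:switch}(i) to each bijection $F\to Z_0$ gives at least
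\[
e^{-k}\,|F|!\,|H_1|!\,|H_2|!\ge(3e)^{-k}k!
\]
red embeddings.
\end{proof}

\begin{prop}\label{prop:tree}
Let $1/k\ll\eta\ll1/\Delta$, and let $H$ be a tree as in Theorem~\ref{thm:tree}, with $C_0\ge20$. If a coloring $G$ of $K_{2t_1-1}$ has a full $\eta$-split pair with $|A|,|B|\ge0.9k$, then $\emb(H,G)\ge t_1!\,(t_1-1)_{t_2}$.
\end{prop}

\begin{proof}
Put $n=2t_1-1$ and $\Psi(b)=(n-b)_{t_1}(b)_{t_2}$. The required bound is $\Psi(t_1-1)$, which is at most $k!$. Choose $\eta\ll\zeta\ll1/\Delta$. Let $A'\supseteq A$ be the set of vertices with at least $\zeta k$ red neighbors in $A$, and define $B'\supseteq B$ similarly.

Suppose that a red edge joins $A'$ to $B'$. Map the distinguished edge of $H$ to it, and apply Lemma~\ref{lem:switch}(ii), sending the rest of one component into $A$ and the rest of the other into $B$. For $1/4\le u\le3/4$, concavity gives
\[
\Lambda(0.9,u)+\Lambda(0.9,1-u)\ge\Lambda(0.9,\tfrac14)+\Lambda(0.9,\tfrac34)>-0.7,
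\]
whereas $\Lambda(1,1)=-1$. So there are more than $k!$ red embeddings.

Otherwise $A'$ and $B'$ are disjoint and completely joined in blue. Let $Y\subseteq V_0$ be the set of remaining vertices, and put $j=|Y|$. Each vertex of $Y$ is blue to at least a proportion $1-2\zeta$ of $A'$ and of $B'$. By Lemma~\ref{lem:expose}, at least $0.9^j\Psi(|B'|)$ blue embeddings send the smaller class into $B'$ and the larger class into $A'\cup Y$. The same holds with $A'$ and $B'$ exchanged.

For $0.9k\le b\le t_1-1$ we have
\[
\frac{\Psi(b-1)}{\Psi(b)}=\frac{2t_1-b}{t_1-b}\cdot\frac{b-t_2}{b}\ge8.
\]
Write $\min\{|A'|,|B'|\}=t_1-1-i$, so that $i\ge0$ and $j\le2i+1$. If $j=0$, we are done. If $i\ge1$, we are done because $0.9^{3i}8^i>1$. In the remaining case $j=1$ and $|A'|=|B'|=t_1-1$, and the two families together contain at least $1.8\,\Psi(t_1-1)$ embeddings.
\end{proof}

\section{Weighted templates}

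A pair $(X,Y)$ of density $d$ is \emph{$\eps_0$-regular} if all $X'\subseteq X$ and $Y'\subseteq Y$ with $|X'|\ge\eps_0|X|$ and $|Y'|\ge\eps_0|Y|$ span density $d\pm\eps_0$. For such a pair and such a set $Y'$, all but at most $\eps_0|X|$ vertices of $X$ have at least $(d-\eps_0)|Y'|$ neighbors in $Y'$. See~\cite{KS} for this fact and for Szemer\'edi's regularity lemma.

\begin{lemma}\label{lem:template}
Let $1/n\ll1/M_0\ll\eps_0\ll\rho\ll1$. Every coloring of $K_n$ has disjoint clusters $V_1,\dots,V_M$ of a common size $L$, with $M\le M_0$, that cover all but at most $\rho n$ vertices. It also has symmetric nonnegative matrices $w^R,w^B$ with zero diagonal such that, possibly after exchanging the colors, the following hold.
\begin{enumerate}
\item[(T1)] If $w^*_{ij}>0$, then $(V_i,V_j)$ is $\eps_0$-regular of density $w^*_{ij}\ge\rho$ in color $*$.
\item[(T2)] Call a pair $ij$ (possibly with $i=j$) \emph{missing} if $w^R_{ij}=w^B_{ij}=0$. Each $i$ lies in at most $\rho M$ missing pairs, and all other pairs have $w^R_{ij}+w^B_{ij}\ge1-\rho$.
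\item[(T3)] The pairs with $w^R_{ij}>0$ form a connected graph on $[M]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply the regularity lemma with at least $1/\eps_0$ clusters, and discard the clusters lying in more than $\sqrt{\eps_0}M$ irregular pairs. Keep the densities of regular pairs that are at least $\rho$, and set all other weights to zero. Each cluster now lies in at most $q=3\sqrt{\eps_0}M$ missing pairs.

If some red component contains all but at most $3q$ clusters, discard the rest. Otherwise the clusters split into two sets of size greater than $2q$ with no red edge between them. Any two clusters on the same side then have a common blue neighbor on the other side, so the blue graph is connected.
\end{proof}

We call this structure a \emph{template}, and we call $ij$ an edge of color $*$ if $w^*_{ij}>0$. Put $\mu=L/k$. Give a set $J$ of clusters the measure $\mu(J)=\mu|J|$, and let $N=\mu([M])=n/k+O(\rho)$. For a symmetric nonnegative matrix $K$ on $J$, put
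\[
d_K(i)=\mu\sum_{j\in J}K_{ij},\qquad D(K)=\mu\sum_{i\in J}d_K(i),\qquad \ell_i=\frac{d_K(i)}{D(K)}.
\]
Then $\mu\sum_i\ell_i=1$. The \emph{average degree} of a component $J$ of $w=w^*$ is $D(w|_J)/\mu(J)$.

We use two simple observations.
\begin{itemize}
\item If a set $X$ of measure at least $0.1$ contains no edge of one color, then by (T2) it lies in a non-bipartite component of the other color. That color also has a matching covering all but measure $O(\rho)$ of $X$.
\item If a set of cluster pairs contains no edge of some color, then $G$ has only $O(\rho)k^2$ edges of that color in those pairs. Moreover, if at most $\eta^3k^2$ edges of $G$ violate a given pattern, then at most $2\eta^2k$ vertices lie in more than $\eta k$ of them. Deleting these vertices gives the degree conditions of Section~3.
\end{itemize}

\subsection{Rich components}

Let $q(\ell)=-(1-\ell)\log(1-\ell)$, with $0\log0=0$. Following~\cite{HLYC}, when all $\ell_i\le1$ we define
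\[
\Gamma(K)=\log D(K)+\mu\sum_{i\in J}\bigl(\ell_i\log\ell_i+q(\ell_i)\bigr)-1.
\]
A component $J$ of $w$ is \emph{$(x,g)$-rich} if there is a symmetric $K$ on $J$ with $w/2\le K\le w$, with $\ell_i\le1-g$ for all $i$, and with $\Gamma(K)\ge\Lambda(x,1)+g$.

\begin{lemma}\label{lem:rich}
Let $g\ll\beta\ll\delta\ll1/C$ and $1\le x\le C$. A component $J$ of measure $a\le C$ and average degree $y$ is $(x,g)$-rich if
\[
\text{(i)}\ \ y\ge x+\beta^2,\qquad\text{or}\qquad\text{(ii)}\ \ y\ge x-\beta\ \text{ and }\ a\ge(1+\delta)x.
\]
\end{lemma}

\begin{proof}
Suppose that $u\ge1$ and that all $\ell_i\le1/u$. On $[0,1/u]$ define
\[
h(\ell)=\bigl[\ell\log(a\ell)-\ell+1/a\bigr]+\bigl[q(\ell)-\ell u\,q(1/u)\bigr].
\]
The first bracket is nonnegative and vanishes only at $1/a$. By strict concavity of $q$, the second is nonnegative and vanishes only at $0$ and $1/u$. Since $\Lambda(u,1)=\log u+uq(1/u)-1$, we have
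\begin{equation}\label{eq:gamma}
\Gamma(K)=\Lambda(u,1)+\log\frac{D(K)}{au}+\mu\sum_ih(\ell_i).
\end{equation}
In case (i), take $K=w$ and $u=y$. Then $\ell_i\le1/y\le1-g$, and $\Gamma(K)\ge\Lambda(y,1)\ge\Lambda(x,1)+g$.

In case (ii), choose $\beta\ll t\ll\lambda\ll\delta$ and put $u=\max\{1,x-2\lambda\}$. Since $a\ge(1+\delta)u$, the two brackets have no common zero. By compactness, $h$ is bounded below by a positive constant depending only on $\delta$ and $C$. In view of \eqref{eq:gamma}, it suffices to find $K$ with
\[
\ell_i\le\min\{1-g,1/u\}\quad\text{for all }i,\qquad D(K)/a\ge u-2\lambda .
\]
If $y\ge1+\lambda$, then $K=w$ works.

Suppose that $y<1+\lambda$, so that $u=1$. Let $Z=\{i:d_w(i)\ge a-\lambda\}$ and $z=\mu(Z)\le a$. From $ya\ge2z(a-\lambda)-z^2$ we get $z(2a-z)\le a+3C\lambda$. The function $z(2a-z)$ increases on $[0,a]$ and equals $a$ at $z_a=a-\sqrt{a^2-a}\in(0,1)$. The function $a+z-2az$ decreases in $z$ and equals $z_a(1-z_a)>0$ at $z_a$. By compactness,
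\[
a+z-2az\ge c_1
\]
for some $c_1=c_1(\delta,C)>0$.

Let $K_{ij}=w_{ij}e_ie_j$, where $e_i=1-t$ for $i\in Z$ and $e_i=1$ otherwise. Then $D(K)\ge a-C\beta-2taz$. For $i\in Z$ we have $d_K(i)\le(1-t)(a-tz)$, and hence
\[
D(K)-d_K(i)\ge t(a+z-2az)-t^2z-C\beta\ge tc_1/2.
\]
For $i\notin Z$ we have $d_K(i)<a-\lambda$, so $D(K)-d_K(i)\ge\lambda/2$. Thus $K$ has the required properties.
\end{proof}

\begin{lemma}\label{lem:far-turan}
Let $\rho\ll g\ll\eta\ll1/C$ and $s\ge2$. Let $k$ be large, let $s(k-1)<n\le Ck$, and put $x=\max\{1,n/(sk)\}$. If a coloring of $K_n$ is not $\eta$-near-Tur\'an, then its template has an $(x,g)$-rich monochromatic component containing $K_{s+1}$.
\end{lemma}

\begin{proof}
Choose $g\ll\beta\ll\delta\ll\eta$, and suppose that there is no such component. We have $N=sx+O(\rho)$, and the red and blue average degrees on $[M]$ sum to at least $N-O(\rho)$.

Suppose that the connected red graph contains $K_{s+1}$. By Lemma~\ref{lem:rich}(ii), its average degree is less than $x-\beta$. So some blue component has average degree at least $(1-1/s)N+\beta/2$. This component contains $K_{s+1}$ by Tur\'an's theorem and is rich by Lemma~\ref{lem:rich}(i), a contradiction.

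Thus the red graph is $K_{s+1}$-free, and Tur\'an's theorem shows that the blue average degree is at least $x-O(\rho)$. Call a blue component \emph{large} if its average degree is at least $x-\beta$. In a large component we can greedily choose $r(K_{s+1})$ clusters with no missing pair between them, so it contains a blue $K_{s+1}$. By Lemma~\ref{lem:rich}, it has average degree less than $x+\beta^2$ and measure less than $(1+\delta)x$.

Averaging now shows that the components that are not large have total measure $O(\beta)$. Consequently there are exactly $s$ large components, each of measure $x+O(\delta)$ and of blue density $1-O(\delta)$. No blue edge of the template joins two of them. The coloring is therefore $\eta$-near-Tur\'an, a contradiction.
\end{proof}

\subsection{Plans for bipartite graphs}

Let $H$ be bipartite, and put $\theta=t_1/k$ and $\kappa=\theta/(1-\theta)\in[1,2\Delta]$. A \emph{$g$-plan} is a probability distribution $P$ on the ordered edges $(i,j)$ of one color with two properties. First, any two first coordinates in its support are joined by a walk of even length in that color. Second, its marginals $P_1,P_2$ satisfy
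\[
\theta P_1(i)+(1-\theta)P_2(i)\le(1-g)\mu\qquad\text{for every cluster }i.
\]
For example, a matching covering measure at least $1/(1-g)$ in a non-bipartite component gives a $g$-plan, by taking both orientations of its edges uniformly.

\begin{lemma}\label{lem:hall}
If a non-bipartite monochromatic component $J$ supports no $g$-plan, then there are disjoint $I,E\subseteq J$ such that all neighbors of $I$ in that color lie in $E$ and
\[
\mu(I)\ge\mu(J)+\kappa\mu(E)-\frac1{1-g}.
\]
\end{lemma}

\begin{proof}
The walk condition is automatic in $J$. By the minimax theorem there are $y_i\ge0$ with $\mu\sum_iy_i=1/(1-g)$ such that $\theta y_i+(1-\theta)y_j\ge1$ for every ordered edge $(i,j)$. For $0<t\le1$, let $I_t=\{i:y_i\le1-t\}$ and $E_t=\{i:y_i\ge1+\kappa t\}$. These sets are disjoint, and all neighbors of $I_t$ lie in $E_t$. Moreover,
\[
\int_0^1\bigl(\mu(I_t)-\kappa\mu(E_t)\bigr)\,dt\ge\mu\sum_i(1-y_i)=\mu(J)-\frac1{1-g},
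\]
so some $t$ works.
\end{proof}

\begin{lemma}\label{lem:far-split}
Let $\rho\ll g\ll\eta\ll1/C,1/\Delta$, let $k$ be large, and let $\max\{t_1+2t_2,2t_1\}-1\le n\le Ck$. If the template of a coloring of $K_n$ has no $g$-plan, then the coloring has type I or type II.
\end{lemma}

\begin{proof}
We have $N\ge\max\{2-\theta,2\theta\}-O(\rho)\ge4/3-O(\rho)$.

Suppose first that the red graph is bipartite, with classes $X,Y$ and $\mu(X)\ge\mu(Y)$. The blue matching in $X$ gives no plan, so $\mu(X)\le1+O(g)$ and $\mu(Y)\ge0.3$. A blue edge between $X$ and $Y$ would put the blue matchings in $X$ and $Y$ into one component and give a plan. So there is no such edge.

The uniform distribution on the red edges from $X$ to $Y$ has marginals within a factor $1+O(\rho)$ of uniform. As it is not a plan, either $\mu(Y)\le1-\theta+O(g)$ or $\mu(X)\le\theta+O(g)$. In the first case $\mu(X)\ge1-O(g)$, and the coloring has type I. In the second case both classes have measure $\theta+O(g)$ and $\theta\ge2/3-O(g)$, so it has type II.

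Suppose now that the red graph is not bipartite. Lemma~\ref{lem:hall} gives disjoint sets $I,E$ with
\begin{equation}\label{eq:I}
\mu(I)\ge N-1+\kappa\mu(E)-O(g)
\end{equation}
and with no red edge between $I$ and $[M]\setminus E$. As $\mu(I)\ge0.3$, the set $[M]\setminus E$ lies in a non-bipartite blue component $J$. Apply Lemma~\ref{lem:hall} to $J$, and add $[M]\setminus J$ to the first set it produces. We obtain disjoint sets $I',E'$ with
\begin{equation}\label{eq:I'}
\mu(I')\ge N-1+\kappa\mu(E')-O(g)
\end{equation}
and with no blue edge between $I'$ and $J\setminus E'$. Every pair in $(I\setminus E')\times(I'\setminus E)$ is therefore missing. By (T2), one of these two sets has measure $O(\rho)$.

Assume that $\mu(I'\setminus E)=O(\rho)$. From \eqref{eq:I} and $\mu(I)+\mu(E)\le N$ we get $\mu(E)\le1/(1+\kappa)+O(g)=1-\theta+O(g)$. From \eqref{eq:I'} we get
\[
\mu(E)\ge N-1+\kappa\mu(E')-O(g)\ge1-\theta+\kappa\mu(E')-O(g).
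\]
Hence $\mu(E')=O(g)$, $\mu(E)=1-\theta+O(g)$ and $N=2-\theta+O(g)$. Then \eqref{eq:I} gives $\mu(I)\ge1-O(g)$. The sets $A=I\setminus E'$ and $B=I'\cap E$ cover all but measure $O(g)$. There is no red edge inside $A$ and no blue edge between $A$ and $B$, so the coloring has type I.

If instead $\mu(I\setminus E')=O(\rho)$, the same calculation applies to $A=I'\setminus E$ and $B=I\cap E'$. Here $A\subseteq I'\cap(J\setminus E')$, so $A$ contains no blue edge. No red edge joins $A$ to $B$, and the coloring again has type I.
\end{proof}

\section{Colorings far from the extremal constructions}

Throughout this section we fix a template of a coloring $G$ of $K_n$, where $k\le n\le Ck$ and
\[
1/k\ll\eps\ll1/M_0\ll\eps_0\ll\rho,\,g,\,1/C,\,1/\Delta .
\]
Note that $L\ge k/(2M_0)$. We work in one color, with weights $w$.

\subsection{Embedding through regular pairs}

The next lemma extends the lifting lemma of~\cite{HLYC} from cycles to separable graphs.

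\begin{lemma}\label{lem:lift}
Let $H$ be $\eps$-separable. Let $\psi$ be a homomorphism from $H$ to the graph of $w$, and suppose that $b_i=|\psi^{-1}(i)|\le(1-g/2)L$ for all $i$. Then the number of embeddings in this color that map each $v$ into $V_{\psi(v)}$ is at least
\[
e^{-gk/8}\prod_{uv\in E(H)}w_{\psi(u)\psi(v)}\prod_i(L)_{b_i}.
\]
\end{lemma}

\begin{proof}
Let $S$ be the separator, and choose $\eps_0\ll\beta\ll g$. Reserve sets $Q_i\subseteq V_i$ of size $\lceil\beta L\rceil$. We embed the components of $H-S$ one after another, vertex by vertex, and embed $S$ last.

A vertex $v\in S$ has initial candidate set $C_0(v)=Q_{\psi(v)}$. For $v\notin S$, the initial candidate set $C_0(v)$ consists of the vertices of $V_{\psi(v)}\setminus Q_{\psi(v)}$ that are unused when we begin the component of $v$.

We embed $u$ at an unused vertex $y$ of its current candidate set. We require that, for every unembedded neighbor $v$ of $u$, the vertex $y$ is adjacent to at least a proportion $w_{\psi(u)\psi(v)}-\eps_0$ of the candidates for $v$. We then restrict the candidate set of each such $v$ to the neighborhood of $y$.

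All candidate sets keep size at least $(\rho/2)^\Delta\beta L\ge\eps_0L$. So regularity excludes at most $\Delta\eps_0L$ choices for $y$, and at most $\eps k$ candidates have already been used. Thus $u$ has at least
\[
(1-\beta)\,|C_0(u)|\prod_vw_{\psi(u)\psi(v)}
\]
choices, where the product is over the earlier neighbors $v$ of $u$.

Suppose that $j$ vertices of $V_{\psi(u)}$ are used before $u$. Then $|C_0(u)|\ge(1-4\beta/g)(L-j)$ for $u\notin S$, and $|C_0(u)|\ge\beta(L-j)$ for $u\in S$. Multiplying over all $u$ proves the lemma, since $(1-\beta)^k(1-4\beta/g)^k\beta^{\eps k}\ge e^{-gk/8}$.
\end{proof}

\subsection{Counting in a rich component}

We first decompose a connected graph $H$ with at most $(1+\eps)k$ edges. Call the vertices of degree at least three in its $2$-core \emph{branch vertices}. If the core is a cycle, choose one of its vertices as the branch vertex. If $H$ is a tree, choose any vertex and regard it as the core. There are at most $2\eps k+1$ branch vertices. They divide the core into at most $3\eps k+1$ \emph{threads}, that is, paths or cycles whose ends are branch vertices and whose inner vertices are not.

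Fix an integer $R\ge2$, and call a thread \emph{long} if it has more than $2R$ edges. Orient each long thread, and call its last $R$ inner vertices its \emph{tail}. Let $S_0$ consist of the branch vertices and the vertices of the threads that are not long. Let $S$ be the union of $S_0$ and the tails, so that $|S|\le8R(\eps k+1)$.

Every vertex outside $S_0$ has a \emph{parent}: its predecessor on a long thread, or its neighbor in the direction of the core. This defines a rooted forest with root set $S_0$. Every edge of $H-S$ joins a vertex to its parent, so $H-S$ is a forest. Deleting at most $1/\sqrt\eps$ further vertices leaves components of order at most $\sqrt\eps\,k$. Thus
\begin{equation}\label{eq:sep}
\text{$H$ is $\sqrt\eps$-separable whenever $1/k\ll\eps\ll1/R$.}
\end{equation}

\begin{prop}\label{prop:count}
Let $H$ have at most $(1+\eps)k$ edges. Let $J$ be a non-bipartite $(x,g)$-rich component to which $H$ has a homomorphism. Then
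\[
\emb(H,G)\ge k^k\exp\bigl(k(\Lambda(x,1)+g/2)\bigr).
\]
\end{prop}

\begin{proof}
Let $K$ witness that $J$ is rich, and put $D=D(K)$. The Markov chain on $J$ with transition probabilities $p(i,j)=\mu K_{ij}/d_K(i)$ has stationary distribution $\pi_i=\mu\ell_i$. It is irreducible and aperiodic, and its positive transition probabilities are at least $\rho/(2M_0)$. So we can choose constants $\eps\ll1/t\ll\lambda\ll1/M_0$ such that, from any start, the distribution after $t-1$ or $t$ steps is within $\lambda^4$ of $\pi$.

Take $R=3M_0$. Any two clusters of $J$ are joined by a walk of length $R+1$. We define a random homomorphism $\psi:H\to J$, labeling parents before their children.
\begin{itemize}
\item On $S_0$, use a fixed homomorphism from $H$ to $J$.
\item Label a vertex outside $S$ by an independent step of the chain from the label of its parent.
\item Label a tail along a fixed walk of length $R+1$, from the label of the vertex preceding it to the label of the branch vertex following it.
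\end{itemize}
Let $b_i$ be the number of vertices with label $i$, and let $b_i'$ be the number of vertices outside $S$ whose parent has label $i$.

We show that these counts are concentrated. All but at most $\lambda^4k$ vertices are at distance more than $t$ from $S$. Let $v$ be such a vertex, and let $v^*$ be its $(t-1)$st ancestor. Condition on all random choices except those at $v^*$ and its descendants. The labels of $v$ and of its parent then each have distribution within $\lambda^4$ of $\pi$.

Suppose that $u$ is no deeper than $v$ in the rooted forest and is at distance more than $2t$ from $v$. Then $u$ is neither $v^*$ nor a descendant of $v^*$. So the labels of $u$ and its parent are fixed by this conditioning. It follows that $b_i$ and $b_i'$ have mean $k\pi_i+O(\lambda^4k)$ and variance $O(\lambda^4k^2)$. By Chebyshev's inequality, with probability at least $1/2$ all of them lie within $\lambda k$ of $k\pi_i=\ell_iL$. Call such a $\psi$ \emph{good}. A good $\psi$ has $b_i\le(1-g/2)L$.

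The probability of $\psi$ is the product of the transition probabilities at the vertices outside $S$. We have $w_{ij}\ge K_{ij}=p(i,j)D\ell_i/\mu$, and at most $\Delta|S|$ edges of $H$ are not of the form (parent of $v$, $v$) with $v\notin S$. Therefore
\[
\prod_{uv\in E(H)}w_{\psi(u)\psi(v)}\ge\Pr(\psi)\,\rho^{\Delta|S|}\prod_i(D\ell_i/\mu)^{b_i'},
\]
and here $\rho/2\le D\ell_i/\mu\le M_0$.

By \eqref{eq:sep}, Lemma~\ref{lem:lift} applies to every good $\psi$. Different maps $\psi$ give different embeddings. Summing over the good $\psi$ and using Stirling's formula, we obtain
\begin{align*}
\log\emb(H,G)&\ge L\sum_i\ell_i\log\frac{D\ell_i}{\mu}+L\sum_i\bigl(\ell_i\log L-\ell_i+q(\ell_i)\bigr)-\frac{gk}{4}\\
&=k\log k+k\,\Gamma(K)-\frac{gk}{4},
\end{align*}
because $L\sum_i\ell_i=k$ and $L=\mu k$. As $\Gamma(K)\ge\Lambda(x,1)+g$, the proposition follows.
\end{proof}

\subsection{Counting along a plan}

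\begin{prop}\label{prop:plan}
If $H$ is bipartite and $\eps$-separable and the template has a $g$-plan $P$, then $\emb(H,G)\ge(ck)^k$ for some $c=c(M_0,\rho,\Delta)>0$.
\end{prop}

\begin{proof}
Let $S$ be the separator. Let $S'$ consist of the vertices of the larger class of $H$ that lie in $S$ or have a neighbor in $S$. Write $h(v)$ for the distance from $v$ to $S'$. Then $h\le1$ on $S$, the values of $h$ on adjacent vertices differ by exactly one, and $h$ is even precisely on the larger class.

Fix $(i_0,j_0)$ in the support of $P$. For each component of $H-S$, choose $(i,j)$ independently according to $P$. Take a walk $x_0,x_1,\dots$ that begins $i_0,j_0,i_0$, reaches $i$ at an even time at most $2M+2$, and then alternates between $i$ and $j$. Put $\psi(v)=x_{h(v)}$ on this component. On $S$, put $\psi(v)=i_0$ if $h(v)=0$ and $\psi(v)=j_0$ otherwise. This defines a homomorphism.

At most $\eps k(\Delta+1)^{2M+4}$ vertices have $h(v)\le2M+2$. Every other vertex receives the label $i$ or $j$ of its component according to its class. The number of these other vertices with a given label has mean at most $(1-g)L$ and variance at most $\eps k^2$. By Chebyshev's inequality, some outcome has $b_i\le(1-g/2)L$ for all $i$. Lemma~\ref{lem:lift} then gives at least $e^{-k}\rho^{\Delta k}(L/e)^k$ embeddings.
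\end{proof}

\section{Proofs of the main results}

\begin{proof}[\bfseries Proof of Theorem~\ref{thm:main}]
Choose
\[
1/k\ll\eps\ll1/M_0\ll\eps_0\ll\rho\ll g\ll\eta\ll\gamma,1/C,1/\Delta.
\]
Let $G$ be a coloring of $K_n$, where $s(k-1)+\sigma(H)\le n\le Ck$, and put $x=\max\{1,n/(sk)\}$. If $G$ is not $\eta$-near-Tur\'an, then Lemma~\ref{lem:far-turan}, Proposition~\ref{prop:count} and \eqref{eq:stirling} give
\[
\emb(H,G)\ge k^ke^{k(\Lambda(x,1)+g/2)}>T(n).
\]
Otherwise Proposition~\ref{prop:turan} applies. In both cases $\emb(H,G)\ge e^{-\gamma k}T(n)>0$. If $H$ has a critical edge, then $\emb(H,G)\ge T(n)$, with the stated cases of equality.

Burr's coloring~\cite{Burr81} consists of $s$ red cliques of order $k-1$ and one of order $\sigma(H)-1$, joined in blue. It has no monochromatic $H$, which completes the proof of (a). The Tur\'an coloring gives the upper bound in (b). If $H$ has a critical edge, then $r(H)=s(k-1)+1$ and $T(r(H))=k!$.

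Finally, suppose that $H$ has no critical edge. In the Tur\'an coloring, recolor one edge of a largest clique blue. This destroys some red copies of $H$ and creates no blue copy, so the upper bound is not attained.
\end{proof}

\begin{proof}[\bfseries Proof of Theorem~\ref{thm:bip}]
By~\cite{CRST} there is $C=C(\Delta)$ with $r(H)\le Ck$. Use the same hierarchy of constants, noting that $\eps$-separability forces $k\ge1/\eps$. Let $G$ be a coloring of $K_n$ with $n=r(H)$. By \eqref{eq:burr} and Lemma~\ref{lem:far-split}, either its template has a $g$-plan or $G$ has type I or II. Propositions~\ref{prop:plan} and~\ref{prop:split} give $\emb(H,G)\ge(ck)^k$. Dividing by $|\Aut(H)|\le k\Delta^k$ only changes $c$.

If $t_1\le3t_2/2$, repeat the argument with $n=t_1+2t_2-1$. Type II cannot occur, because $t_1\le0.6k$. So every coloring of $K_n$ contains a monochromatic $H$, and \eqref{eq:burr} is an equality.
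\end{proof}

\begin{proof}[\bfseries Proof of Corollary~\ref{cor:main}]
Since $m(H)\ge1$, we may assume that $k$ is large. If $H$ is non-bipartite, use Theorem~\ref{thm:main}(b) together with $T(r(H))\ge k!$ and $|\Aut(H)|\le k\Delta^k$. If $H$ is bipartite, it is separable by \eqref{eq:sep} or by~\cite{AST}, and Theorem~\ref{thm:bip} applies.
\end{proof}

\begin{proof}[\bfseries Proof of Theorem~\ref{thm:tree}]
Take $C=2$ and absolute constants $1/C_0\ll\beta\ll\delta\ll1$ as in Lemma~\ref{lem:rich}. Then choose the hierarchy above, with $\eta\ll\beta$. Let $G$ be a coloring of $K_{2t_1-1}$, so that $2-2/C_0-O(\rho)\le N\le2$. If its template has a non-bipartite $(1,g)$-rich component, Proposition~\ref{prop:count} gives $\emb(H,G)>k!\ge t_1!\,(t_1-1)_{t_2}$. Assume that it has none.

If the red graph were non-bipartite, its average degree would be less than $1-\beta$ by Lemma~\ref{lem:rich}(ii). Some blue component would then have average degree at least $1+\beta/2>N/2$. It would be non-bipartite, and rich by Lemma~\ref{lem:rich}(i). So the red graph is bipartite, with classes $X,Y$ and $\mu(X)\ge\mu(Y)$.

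Let $J$ be the non-bipartite blue component containing $X$. If $\mu(Y)<0.1$, its average degree exceeds $1$. Otherwise $J=X$ or $J=[M]$, and its average degree is at least $N/2-O(\rho)\ge1-\beta$. Since $J$ is not rich, $\mu(J)<1+\delta$. Hence $J=X$ and $\mu(Y)\ge0.95$. Thus $G$ has a full $\eta$-split pair with $|A|,|B|\ge0.9k$, and Proposition~\ref{prop:tree} applies.

In all cases $\emb(H,G)\ge t_1!\,(t_1-1)_{t_2}$. Together with \eqref{eq:burr}, this shows that $r(H)=2t_1-1$. Two red cliques of orders $t_1$ and $t_1-1$, joined in blue, attain the bound.
\end{proof}

\end{document}
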